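\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{fact}[equation]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Zq}{\Z/(2)}
\newcommand{\Zqq}{\Z/(2^q)}
\newcommand{\uhat}{\hat{u}}
\newcommand{\vhat}{\hat{v}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The $ER(2)$-cohomology of $\CP^n$ and $B\Zqq$]
{A short computation of the $ER(2)$-cohomology of $\CP^n$ and $B\Zqq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring $ER(2)^{16*}(\CP^n)$, first determined by Kitchloo, Lorman and Wilson, is obtained from the Euler classes of two Hopf bundles, without computing any differential. Short derivations of the other degrees, and of $ER(2)^*(B\Zqq)$, are included.
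\end{abstract}

\maketitle

\section{Introduction}

Let $E(2)$ be the second Johnson--Wilson theory at the prime 2. Its coefficient ring is $\Z_{(2)}[v_1,v_2^{\pm1}]$, with $|v_1|=-2$ and $|v_2|=-6$. Complex conjugation gives an involution $c$ of $E(2)$, whose homotopy fixed points form the Real Johnson--Wilson theory $ER(2)$ of Hu and Kriz \cite{HK}. The two theories are related by the cofibration of Kitchloo and Wilson \cite{KWfib},
\begin{equation}\label{cofib}
\Sigma^{17}ER(2)\xrightarrow{\ x\ }ER(2)\xrightarrow{\ \rho\ }E(2),
\end{equation}
and hence by a Bockstein spectral sequence (BSS).

The BSS has been the standard way to compute with $ER(2)$. It was used for real projective spaces in \cite{KWrp}, for $BO(q)$ in \cite{KWbo}, and for $\CP^\infty$ by Lorman in \cite{Lor}. Kitchloo, Lorman and Wilson treated $\CP^n$ and $B\Zqq$ in \cite{KLW}, and our purpose is to simplify their proof.

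The answers are cleanest in degrees divisible by 16, where the two theories have the same coefficients:
\[
R=ER(2)^{16*}=E(2)^{16*}=\Z_{(2)}[\vhat_1,\vhat_2^{\pm1}],
\qquad \vhat_1=v_1v_2^{-3},\quad \vhat_2=v_2^{-8}.
\]
Let $u\in E(2)^2(\CP^\infty)$ be the complex orientation and put $\uhat=v_2^3u$. There is a modified Pontryagin class $p=\hat p_1\in ER(2)^{-32}(\CP^\infty)$ with $\rho(p)=\uhat\,c(\uhat)$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{KLW}}]\label{main}
For $k\ge0$ and $0\le i\le7$,
\[
ER(2)^{16*}(\CP^{8k+i})=R[p]/p^{4k}I_i,
\]
where
\[
\begin{array}{ll}
I_0=(p), & I_4=(p^4,\,2p^3,\,\vhat_1p^3),\\
I_1=(p^2,\,2p), & I_5=(p^4,\,2p^3),\\
I_2=(p^3,\,2p^2,\,\vhat_1p^2),\qquad & I_6=(p^4),\\
I_3=(p^4,\,2p^2,\,\vhat_1p^2), & I_7=(p^4).
\end{array}
\]
Moreover, $ER(2)^{16*}(\CP^\infty)=R[[p]]$.
\end{thm}

The proof in \cite{KLW} has three stages. The BSS for $\CP^\infty$ is computed with an auxiliary spectral sequence. Its output is matched, family by family, with the Atiyah--Hirzebruch spectral sequence (AHSS), which determines the three differentials there. Those are then used to compute the BSS for $\CP^n$ in eight cases.

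We need none of these stages. The class $p$ is an equivariant Euler class, and over a sphere such a class can be evaluated by deforming the zero section. This gives $x^2$ on $\CP^1$. The square $p^2$ is pulled back from $\HP^\infty$, and the same argument gives $x^4$ on $\HP^1$. The relations in Theorem \ref{main} then come from relations in the coefficients, such as $2x=\vhat_1x^4=x^8=0$. An induction over the cells shows that there are no other generators or relations. The only inputs are the ring $ER(2)^*$, the cofibration (\ref{cofib}), products, and Real Thom classes.

For $B\Zqq$, $q\ge1$, there is one more generator, a class $z$ of degree $-16$ which reduces to $\zeta=[2^{q-1}](\uhat)$. Every $c$-invariant element of $R[[\uhat]]$ is a power series in $\uhat\,c(\uhat)$, and we regard it as an element of $R[[p]]$. An example is $\xi=\uhat+c(\uhat)$.

\begin{thm}[{compare \cite[Theorem 1.7]{KLW}}]\label{cyclic}\
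\begin{enumerate}
\item The map $\rho\colon ER(2)^{8*}(B\Zqq)\to E(2)^{8*}(B\Zqq)$ is injective.
\item $ER(2)^{16*}(B\Zqq)$ is spanned over $R[[p]]$ by $1$ and $z$. Filtered by powers of $\uhat$, it has the (completed) associated graded object
\[
R[[p]]/(2^qp)\ \oplus\ R[[p]]/(2)\{2^{q-1}\uhat\},
\]
in which $2^{q-1}\uhat$ represents $z$.
\item The extension problems for $2z$, $z^2$ and $2^qp$ are solved by
\[
2z=\zeta+c(\zeta),\qquad z^2=\zeta\,c(\zeta),\qquad
\xi z=\uhat\,c(\zeta)+\zeta\,c(\uhat)=2^qp+\cdots .
\]
\end{enumerate}
\end{thm}

Some of the ingredients have appeared before. The class $p$ and the case $\CP^\infty$ are due to Lorman \cite{Lor}, building on \cite{KWbo}. The AHSS representatives of the powers of $p$ and of $2p$, $2p^2$, $2p^3$ were found in \cite[Theorem 6.7 and Remark 6.8]{KLW}, after the differentials had been computed; we obtain them directly. Lemma \ref{sphere} is a form of the familiar principle that Real Chern classes restrict on fixed points to characteristic classes of the fixed bundle; see \cite{Kahn} and \cite[Proposition 6.8]{HHP} for ordinary cohomology.

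Section \ref{prelim} recalls the background, and Section \ref{proof} is the whole proof of Theorem \ref{main}. The later sections are not needed for that theorem. They are there to recover the computation of \cite{KLW} in all degrees, which is stated in Section \ref{statements} and proved, together with Theorem \ref{cyclic}, in Sections \ref{infinite} and \ref{finite}. We do not revisit the AHSS differentials or the norm sequence of \cite{KLW}.

\section{Preliminaries}\label{prelim}

All elements, including power series, are homogeneous. Put $K=R/(2,\vhat_1)=\Zq[\vhat_2^{\pm1}]$. The coefficients of $ER(2)$ were computed in \cite{HK}. We use them in the form given in \cite[Section 3]{KWbo}.

\begin{fact}\label{coeff}
As an $R$-module, $ER(2)^*$ is
\[
\frac{R\{1,\alpha_1,\alpha_2,\alpha_3,w\}}{(2w-\vhat_1\alpha_2)}
\ \oplus\ R/(2)\{x,x^2,xw,x^2w\}\ \oplus\ K\{x^3,x^4,x^5,x^6\},
\]
where $|x|=-17$, $|\alpha_i|=-12i$, $|w|=-8$ and $x\alpha_i=x^7=0$. The reduction $\rho$ is injective on the first summand, with $\rho(\alpha_i)=2v_2^{2i}$ and $\rho(w)=\vhat_1v_2^4$.
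\end{fact}

Let $\mathbb E$ be the $C_2$-spectrum with underlying spectrum $E(2)$ and fixed points $ER(2)$. It represents a multiplicative cohomology theory on $C_2$-spaces, and the maps from Real cobordism and to $E(2)$ are multiplicative \cite[Theorem 1.2]{KLWmult}. For a space with trivial action, its integer-graded part is $ER(2)^*(-)$. Let $\sigma$ be the sign representation and $a\in\mathbb E^\sigma$ the class of the inclusion $S^0\subset S^\sigma$. By \cite{KWfib}, there is a unit $y\in\mathbb E^{-17-\sigma}$ with underlying class $v_2^3$, and $x=ay$.

Let $V$ be a real vector bundle of rank $d$ over a space $X$ with trivial action. Conjugation makes $V\otimes\C$ a Real bundle, so Real cobordism gives it a Thom class in degree $d+d\sigma$. Let $e(V\otimes\C)$ be the pullback of this class along the zero section, and put
\[
P(V)=y^d\,e(V\otimes\C)\in ER(2)^{-16d}(X).
\]
This is the class $\hat c_d$ of \cite[Section 5]{KWbo}. It is natural, $P(V\oplus W)=P(V)P(W)$, and $\rho P(V)$ is $v_2^{3d}$ times the $E(2)$ Euler class of $V\otimes\C$.

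Let $L$ and $H$ be the Hopf bundles over $\CP^\infty$ and $\HP^\infty$, regarded as real bundles of ranks 2 and 4. As in \cite[Section 5]{Lor}, we define $p=P(L)$. The complexification of $L$ is the sum of a complex line bundle and its conjugate, so
\begin{equation}\label{rhop}
\rho(p)=\uhat\,c(\uhat)=-\uhat^2+\cdots=-v_2^6u^2+\cdots .
\end{equation}

We write $\iota_m$ for the generator of the reduced cohomology of $S^m$, and also for its pullback to a complex with a single top cell of dimension $m$.

\begin{defn}
Let $X$ be a complex or quaternionic projective space with a cell of dimension $m$, and let $X^{(m)}$ be its $m$-skeleton. A class $f\in ER(2)^*(X)$ has \emph{leading term} $b\iota_m$, written $f\sim b\iota_m$, if it comes from a class in $ER(2)^*(X,X^{(m-1)})$ whose restriction to the $m$-cell is $b\iota_m$.
\end{defn}

We do not assume that $b\in ER(2)^*$ is unique. Orient the cells by the powers of a generator of $H^*(X;\Z)$. Then the usual rules hold.
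\begin{enumerate}
\item[(L1)] A class has a leading term in dimension $m$ exactly when it vanishes on $X^{(m-1)}$. If $f\sim0\cdot\iota_m$, then $f$ vanishes on $X^{(m)}$.
\item[(L2)] Leading terms in the same dimension add. If $f\sim b\iota_m$ and $f'\sim b'\iota_{m'}$, then $ff'\sim bb'\iota_{m+m'}$.
\item[(L3)] On a complex projective space, $f\sim b\iota_{2j}$ implies $\rho(f)=\rho(b)u^j+\cdots$.
\end{enumerate}
The first rule is exactness and the third is naturality. The product rule holds because the diagonal $X/X^{(m+m'-1)}\to X/X^{(m-1)}\wedge X/X^{(m'-1)}$ has degree one on the bottom cell.

\section{$ER(2)^{16*}(\CP^n)$}\label{proof}

\begin{lemma}\label{sphere}
$P(L)\sim x^2\iota_2$ and $P(H)\sim x^4\iota_4$.
\end{lemma}

\begin{proof}
Let $V$ be the restriction of $L$ to $\CP^1$, or of $H$ to $\HP^1$. It is a bundle of rank $d$ over $S^d$ with Euler number $\pm1$. By the Hurewicz theorem, its zero section $S^d\to\Th(V)$ is homotopic, up to sign, to the inclusion of a compactified fiber. Now $\Th(V)$ is the fixed set of $\Th(V\otimes\C)$, so the zero section of $V\otimes\C$ is equivariantly homotopic to
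\[
S^d\xrightarrow{\ \pm1\ }S^d\subset S^{d+d\sigma}\xrightarrow{\ \text{fiber}\ }\Th(V\otimes\C).
\]
The Thom class restricts on a fiber to the suspension of $1$. Hence $e(V\otimes\C)=\pm a^d\iota_d$. Multiplying by $y^d$ and using $2x=0$, we get $P(V)=x^d\iota_d$.
\end{proof}

\begin{lemma}\label{vanish}
We have $2p=0$ on $\CP^1$, \ $2p^2=\vhat_1p^2=0$ on $\CP^3$, and $p^4=0$ on $\CP^7$.
\end{lemma}

\begin{proof}
The first claim follows from $2x^2=0$.

The projection $\pi\colon\CP^{2m+1}\to\HP^m$ pulls $H$ back to $L\oplus L$, so $p^2=\pi^*P(H)$. On $\HP^1$ we have $P(H)=x^4\iota_4$, which is killed by $2$ and by $\vhat_1$. This is the second claim.

For the third, it is enough to show that $P(H)^2=0$ on $\HP^3$. Since $P(H)^2\sim x^8\iota_8=0$, this class is $b\iota_{12}$ for some $b\in ER(2)^{16*-12}=R\{\alpha_1\}$. Its reduction is zero, being a multiple of the Euler class of a bundle of real rank 16 over a complex of dimension 12. As $\iota_{12}$ is part of a basis of $E(2)^*(\HP^3)$, we get $\rho(b)=0$, and so $b=0$.
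\end{proof}

Define sets $G_j\subset R[p]$ by the second column of the following table and by $G_{j+8}=p^4G_j$. The last column is read off from Fact \ref{coeff}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
j & G_j & \text{coefficients of }\iota_{2j} & ER(2)^{16*-2j}\\ \hline
0 & 1 & 1 & R\\
1 & p & x^2 & R/(2)\{x^2\}\\
2 & p^2,\ 2p & x^4,\ -\alpha_3 & K\{x^4\}\oplus R\{\alpha_3\}\\
3 & p^3 & x^6 & K\{x^6\}\\
4 & 2p^2,\ \vhat_1p^2 & \vhat_2^{-1}\alpha_2,\ \vhat_2^{-1}w & R\{\alpha_2,w\}/(2w-\vhat_1\alpha_2)\\
5 & \vhat_1p^3 & \vhat_2^{-1}x^2w & R/(2)\{x^2w\}\\
6 & 2p^3 & -\vhat_2^{-2}\alpha_1 & R\{\alpha_1\}\\
7 & \text{none} & & 0
\end{array}
\]

\begin{lemma}\label{leading}
For every $j\ge0$, the elements of $G_j$ vanish on $\CP^{j-1}$. For every $b\in ER(2)^{16*-2j}$, some $R$-linear combination of them has leading term $b\iota_{2j}$.
\end{lemma}

\begin{proof}
We check that the third column gives leading terms for the second. For $p$, $p^2$ and $p^3$, use Lemma \ref{sphere} and (L2).

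By Lemma \ref{vanish}, the classes $2p$, $2p^2$, $\vhat_1p^2$ and $p^4$ have leading terms in dimensions 4, 8, 8 and 16. Their coefficients lie in $ER(2)^{-36}$ or in $ER(2)^{8*}$, where $\rho$ is injective, so they are determined by (L3) and (\ref{rhop}). This completes rows 2 and 4, and gives $p^4\sim\vhat_2^{-3}\iota_{16}$.

Multiplying row 4 by $p$ gives row 5, and also $2p^3\sim\vhat_2^{-1}x^2\alpha_2\iota_{10}=0$. Thus $2p^3$ has a leading term in dimension 12, which is again determined by (L3). This is row 6.

In each row the third column generates the fourth, so the lemma holds for $j\le7$. Multiplication by $p^4\sim\vhat_2^{-3}\iota_{16}$ takes us from $j$ to $j+8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=8k+i$. By inspection, $J=p^{4k}I_i$ is the ideal generated by the sets $G_j$ with $j>n$. It therefore maps to zero in $ER(2)^{16*}(\CP^n)$.

By Lemma \ref{leading} and (L1), a class of degree $16*$ which vanishes on $\CP^{j-1}$ can be made to vanish on $\CP^j$ by subtracting an $R$-linear combination of $G_j$. Doing this for $j=0,\dots,n$ shows that $R[p]\to ER(2)^{16*}(\CP^n)$ is onto.

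Now suppose $f\in R[p]$ vanishes on $\CP^n$, and choose $l$ with $8l>n$. Doing the same for $n<j<8l$ gives a polynomial $f'\equiv f \bmod J$ which vanishes on $\CP^{8l-1}$. Then $\rho(f')$ is divisible by $\uhat^{8l}$. By (\ref{rhop}), $f'$ is divisible by $p^{4l}$, which lies in $J$. Hence $f\in J$.

Finally, $E(2)^*(\CP^n)$ is even, so (\ref{cofib}) gives $ER(2)^{16*-1}(\CP^n)=x\,ER(2)^{16*}(\CP^n)$. These groups form a surjective tower, so there is no $\lim^1$ term, and $ER(2)^{16*}(\CP^\infty)=\lim_l R[p]/(p^{4l})=R[[p]]$.
\end{proof}

\section{Statement of results for the BSS}\label{statements}

In the other degrees, the answer in \cite{KLW} is phrased in terms of the BSS, that is, the spectral sequence of the exact couple (\ref{cofib}). We recall its properties from \cite[Theorem 4.2]{KWrp} and \cite[Theorems 2.1 and 3.1]{KWbo}.

It starts with $E_1=E(2)^*(X)$ and $d_1=v_2^{-3}(1-c)$, where $c(v_i)=-v_i$. The degree of $d_r$ is $17r+1$, and $E_8=0$. The group of \emph{$x^r$-torsion generators} is
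\[
\im d_r=\rho(\ker x^r)/\rho(\ker x^{r-1}).
\]
The quotient $x^iER(2)^*(X)/x^{i+1}ER(2)^*(X)$ is filtered by the groups $x^i\cdot\im d_r$ with $r>i$. If $f$ is in the image of $\rho$, then it is a permanent cycle, and multiplying the differentials for a point by $f$ gives
\begin{equation}\label{diffs}
d_3(v_2^{4i+2}f)=\vhat_1v_2^{4i-4}f,\qquad d_7(v_2^{8i+4}f)=v_2^{8i-16}f.
\end{equation}
In particular, $v_2^{4i}f$ is a cycle for every $d_r$ with $r<7$. For our spaces $E_1$ is even, so $d_2=d_4=d_6=0$.

Put $S=R[[p]]$. Let $z=P(\lambda)$, where $\lambda$ is the nontrivial real line bundle over $B\Zqq$. Its complexification is the $2^{q-1}$-th tensor power of the complex Hopf bundle, so $\rho(z)=\zeta$. From now on we also write $p$ and $z$ for their reductions. The next three theorems refer to reduced cohomology, and list all the torsion generators.

\begin{thm}\label{xtorsion}
For $X=\CP^\infty$, $B\Zqq$ or $\CP^n$, the $x$-torsion generators form the $S[v_2^{\pm2}]$-submodule of $E(2)^*(X)$ generated by $2p$, $\xi$ and $v_2(\uhat-c(\uhat))$.
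\end{thm}

\begin{thm}\label{bssinf}
For $\CP^\infty$, the $x^3$-torsion generators are $\Zq[v_2^{\pm4}][[p]]\{p^2\}$, and the $x^7$-torsion generators are $K\{p\}$.

For $B\Zqq$, the $x^3$-torsion generators are
\[
\Zq[\vhat_1,v_2^{\pm4}]\{\vhat_1z\}\ \oplus\ \Zq[v_2^{\pm4}][[p]]\{p^2,zp^2\},
\]
and the $x^7$-torsion generators are $K\{z,p,zp\}$.
\end{thm}

\begin{thm}\label{bssfin}
Let $n\ge2$ and $m=\lfloor n/2\rfloor$. Put $\gamma=v_2^{2m}p^m$ for $m$ odd and $\gamma=v_2^{2m+6}p^m$ for $m$ even.

The $x^3$-torsion generators for $\CP^n$ are $\Zq[v_2^{\pm4}]\{p^2,\dots,p^m\}$, together with $\Zq[\vhat_1,v_2^{\pm4}]\{\vhat_1u^n\}$ when $n$ is odd. The higher ones are:
\[
\begin{array}{l|l|l}
 & x^5\text{-torsion} & x^7\text{-torsion}\\ \hline
n\text{ even} & 0 & K\{p,\gamma\}\\
n\equiv1\bmod4 & \Zq[v_2^{\pm4}]\{u^n\} & K\{p\}\\
n\equiv3\bmod4 & 0 & K\{p,\gamma,u^n\}
\end{array}
\]
\end{thm}

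\begin{remark}
The lists in \cite[Section 3]{KLW} record the lowest terms in $\uhat$ of these groups. To compare, replace $p$, $z$, $\xi$ and $\uhat-c(\uhat)$ by $-\uhat^2$, $2^{q-1}\uhat$, $\vhat_1\uhat^2$ and $2\uhat$, and note that $z\xi=(1+c)(z\uhat)$ is an $x$-torsion generator. The sphere $\CP^1$ has no $x^5$-torsion generators, so the case $8k+1$ there should be read with $k\ge1$.
\end{remark}

\section{$ER(2)^*(\CP^\infty)$ and $ER(2)^*(B\Zqq)$}\label{infinite}

For each of our spaces, $E(2)^*(X)=M\otimes_RE(2)^*$ with $M=E(2)^{16*}(X)$. The formula for $d_1$ identifies $E_2$ with Tate cohomology:
\[
E_2=\bigl(\hat H^0(M)\oplus v_2\hat H^1(M)\bigr)\otimes_RR[v_2^{\pm2}],
\]
where $\hat H^0=\ker(1-c)/\im(1+c)$ and $\hat H^1=\ker(1+c)/\im(1-c)$.

For $\CP^\infty$ we follow Lorman \cite[Sections 4--6]{Lor}. Here $M$ is $A=R[[\uhat]]$, with $c(\uhat)=[-1](\uhat)$. The formal group law $F$ is that of $E(2)$, rescaled so that $[2](\uhat)=2\uhat+_F\vhat_1\uhat^2+_F\vhat_2\uhat^4$. By (\ref{rhop}), $A$ is free over $S$ on $1$ and $\uhat$. For $f,g\in S$,
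\begin{equation}\label{action}
(1-c)(f+g\uhat)=g\,(2\uhat-\xi),\qquad (1+c)(f+g\uhat)=2f+g\xi .
\end{equation}
So the invariants of $A$ are $S$, and $\xi\in pS$. Since $A$ maps onto $M$ for all of our spaces, (\ref{action}) with $f\in pS$ proves Theorem \ref{xtorsion}.

From $c(\uhat)+_F[2](\uhat)=\uhat$ we get
\begin{equation}\label{xi}
\xi\equiv\vhat_1p \mod (2,p^2),\qquad \xi\equiv\vhat_2p^2 \mod (2,\vhat_1,p^3).
\end{equation}

\begin{lemma}\label{tate}
$\hat H^1(A)=0$, and $\hat H^0(A)$ is
\[
T=S/(2,\xi)=R/(2)\oplus pK[[p]].
\]
On the summand $pT=pK[[p]]$, the element $\vhat_1$ acts as a unit times $p$.
\end{lemma}

\begin{proof}
If $2f+g\xi=0$, then $g=2h$ for some $h$, because $\xi$ is nonzero in the domain $S/(2)$. Thus $f+g\uhat=(1-c)(h\uhat)$, and $\hat H^1(A)=0$.

By (\ref{action}), $\hat H^0(A)=T=R/(2)\oplus pT$, and $pT\cong S/(2,\xi/p)$. Modulo 2, the series $\xi/p$ has constant term $\vhat_1$, so filtering by powers of $p$ shows that $S/(2,\xi/p)=K[[p]]$. By the second congruence in (\ref{xi}), $\vhat_1$ generates the ideal $(p)$ of this ring.
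\end{proof}

For $B\Zqq$, we have $M=A/I$ with $I=([2^q](\uhat))$, by \cite{Land}.

\begin{lemma}\label{tateB}
$\hat H^1(A/I)=0$ and $\hat H^0(A/I)=T\{1,z\}$.
\end{lemma}

\begin{proof}
The difference $\delta=\zeta-c(\zeta)$ is a unit multiple of the formal difference $\zeta-_Fc(\zeta)=[2^q](\uhat)$. So $I=\delta A$, with $c(\delta)=-\delta$. Lemma \ref{tate} then gives $\hat H^0(I)=0$ and $\hat H^1(I)=T\{\delta\}$. The long exact sequence in Tate cohomology reduces to $\hat H^1(A/I)=0$ and the exact sequence of $T$-modules
\[
0\lra T\lra\hat H^0(A/I)\lra T\{\delta\}\lra0,
\]
in which $z$ maps to $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bssinf}]
The reduced $E_2$ is $N\otimes_RR[v_2^{\pm2}]$, with $N=pT$ for $\CP^\infty$ and $N=pT\oplus zT$ for $B\Zqq$. Every element of $N$ is represented in the image of $\rho$, so (\ref{diffs}) applies. By Lemma \ref{tate}, $\vhat_1$ is injective on $N$, with cokernel $K\{p\}$ or $K\{z,p,zp\}$. Hence $\im d_3=\vhat_1N\otimes_RR[v_2^{\pm4}]$, then $E_4=E_7=(N/\vhat_1N)\otimes_RR[v_2^{\pm4}]$, and $\im d_7=N/\vhat_1N$.
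\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
The kernel of $\rho$ consists of the multiples of $x$, so it is filtered by the groups $x^i\cdot\im d_r$ with $1\le i<r\le7$. For $r>1$, the image of $d_r$ lies in degrees $8*$, by Theorem \ref{bssinf} and the case of a point. As $|x|\equiv-1\bmod8$, the kernel is zero in degrees $8*$. This is (1).

By Lemma \ref{tateB} and (\ref{action}), the invariants of $A/I$ are $S+Sz$. They all come from $ER(2)^{16*}(B\Zqq)$, which by (1) is therefore equal to $S+Sz$. The associated graded ring of $A/I$ is $R[\uhat]/(2^q\uhat)$, on which $c(\uhat)=-\uhat$. Its invariants are spanned by the $\uhat^{2j}$ and the $2^{q-1}\uhat^{2j+1}$. Up to sign, these are the lowest terms of $p^j$ and $zp^j$, which proves (2).

The identities in (3) hold in $A/I$ because $\zeta=c(\zeta)=z$ there, and (1) lifts them to $ER(2)$.
\end{proof}

\section{$ER(2)^*(\CP^n)$}\label{finite}

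The cases $n\equiv1\bmod4$ need one more relation, which also comes from quaternionic projective space.

\begin{lemma}\label{five}
If $n=4l+1$ with $l\ge1$, then $x^5\iota_{2n}=0$ on $\CP^n$.
\end{lemma}

\begin{proof}
The Hopf map $\nu$ has nonzero image in $\pi_3ER(2)$ by \cite[Section 6]{LSWX}. By Fact \ref{coeff}, this image is $\vhat_2x^3$. The two cells of $\HP^{2l}/\HP^{2l-2}$ are joined by $Sq^4$, hence by an odd multiple of $\nu$. So $x^3\iota_{8l}=0$ on $\HP^{2l}$.

Let $\theta$ be the pullback of $\iota_{8l}$ along $\pi\colon\CP^n\to\HP^{2l}$. Then $\theta\sim\pm\iota_{8l}$, so $p\theta=x^2\iota_{2n}$ by Lemma \ref{sphere} and (L2). Thus $x^5\iota_{2n}=p\,x^3\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bssfin}]
Here $M=S/(p^{m+1})\oplus S/(p^{n-m})\{\uhat\}$. By (\ref{action}), the invariants are the first summand, and $\hat H^0(M)=T/(p^{m+1})$. If $2f+g\xi=0$ in $S/(p^{m+1})$, then $g\in(2,p^m)$ by (\ref{xi}). So $f+g\uhat$ is congruent, modulo the image of $1-c$, to an $R$-multiple of $p^m\uhat$. It follows that $\hat H^1(M)$ is zero for $n$ even and $R/(2)\{\uhat^n\}$ for $n$ odd. In reduced cohomology,
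\[
E_2=\Zq[v_2^{\pm2}]\{p,\dots,p^m\}\ \oplus\ \Zq[\vhat_1,v_2^{\pm2}]\{u^n\}.
\]
Here and below, the term $u^n$ is present only for $n$ odd.

The classes $p^j$ and $u^n=\rho(\iota_{2n})$ are in the image of $\rho$. So (\ref{diffs}) and Lemma \ref{tate} give the stated image of $d_3$, and leave
\[
E_4=\Zq[v_2^{\pm4}]\{p,\ \gamma,\ u^n\}.
\]
The three summands lie in degrees $0$, $4$ and $2n$ modulo 8, while $d_5$ and $d_7$ have degrees $6$ and $0$ modulo 8. On the first and third summands, $d_5$ vanishes and $d_7$ is given by (\ref{diffs}). It remains to treat the second.

Let $n$ be even. Up to a unit of $R$, the class $\gamma$ is $u^n$ or $v_2^6u^n$. The former is $\rho(\iota_{2n})$. The latter is also in the image of $\rho$: since $Sq^2$ joins the top two cells, $\CP^n/\CP^{n-2}\simeq\Sigma^{2n-4}\CP^2$, and the suspension of $p$ reduces to $\pm v_2^6u^n$. So (\ref{diffs}) applies to $\gamma$.

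Let $n\equiv3\bmod4$. There is nothing in degree 2 modulo 8, so $d_5=0$. Restriction to $\CP^{n-1}$ is an isomorphism on $E_7$ in degree 4 modulo 8, so $d_7$ on the second summand is as in the even case.

Let $n\equiv1\bmod4$. By Lemma \ref{five}, $u^n$ is hit by $d_5$. Then (\ref{diffs}) shows that $d_7$ vanishes in degree 2 modulo 8. Since $E_8=0$, the whole third summand must be hit by $d_5$. The second and third summands both have dimension two over the graded field $K$, so $d_5$ is an isomorphism between them.
\end{proof}

\end{document}
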